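\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\gs}{\gamma^{*}}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{informal}{Informal Theorem}[section]
\newtheorem{contrib}{Contribution}

\title{The minimal number of bits that preserves the approximation speeds of ReLU neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

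\begin{document}
\maketitle

\begin{abstract}
Consider ReLU networks with $M$ non-zero weights of polynomial size and depth of order $(\log M)^k$. By a theorem of Gonon, Brisebarre, Gribonval and Riccietti, uniform quantization with $O((\log M)^{k+1})$ bits per coordinate preserves their approximation speeds. They asked for the minimal number of bits. We show that any number $b_M$ with $b_M/\log M\to\infty$ suffices, for all function classes at once and under unchanged depth, sparsity and norm constraints. For fixed-point formats on the cube, this condition is also necessary when the norm bound grows like $M^a$ with $a>1$ ($a>1/2$ for the max-norm). For bounded depth and $a\ge2$, we determine the minimal number of bits up to absolute constants, including its dependence on a budget of additional layers. Finally, for non-uniform quantization at polylogarithmic depth under the max-norm constraint, the minimum is exactly one bit per non-zero weight.
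\end{abstract}

\section{Introduction}
\noindent A stored neural network has finitely many bits per weight, and one would like to know how many are needed to retain the approximation power of real weights. Let $\cN_M$ be the set of functions realized by ReLU networks with at most $M$ non-zero parameters, depth at most $L_M$ and layers of norm at most $r_M$. The \emph{approximation speed} of a set $\cC\subset L^p$ by $\cN=(\cN_M)$ is
\[
\gs(\cC|\cN):=\sup\Big\{\gamma\in\R:\ \sup_{f\in\cC}\dist(f,\cN_M)=O(M^{-\gamma})\Big\}\in[-\infty,\infty].
\]
Gonon, Brisebarre, Gribonval and Riccietti \cite[Thm.~V.1]{GBGR} proved that all speeds up to a given $\gamma$ survive when the parameters are restricted to a uniform grid with $O(L_M\log(Mr_M)+\gamma\log M)$ bits per coordinate. They left the minimal number of bits as an open question.

In this question the quantized networks obey the \emph{same} constraints as the unquantized ones. Known conversions to low precision, such as \cite[Prop.~3]{Ding} and the depth-precision tradeoff of \cite{OSB}, multiply the depth. They settle the matter if a polylogarithmic depth bound may be replaced by a larger one, but they lose speed when $(L_M)$ is prescribed. Counting arguments do not answer the question either, since a polylogarithmic factor in $M$ does not change a speed.

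\begin{contrib}[uniform quantization]
We treat the two regimes of \cite[Ex.~V.1]{GBGR}. In both, $r_M=M^{a+o(1)}$ with $a>0$, and $b_M$ is the number of bits per coordinate. The upper bounds hold in every $L^p$ space that contains the realizations of ReLU networks. The lower bounds hold in $L^p([0,1]^d)$, for all $p$, all $d$ and all fixed-point formats.

\paragraph{Polylogarithmic depth} If $L_M\sim c(\log M)^k$ with $k>0$, the step size of \cite[Thm.~V.1]{GBGR} corresponds to a number of bits of order\footnote{The count $O((\log M)^2)$ quoted in \cite[Ex.~V.1]{GBGR} is the case $k=1$.} $(\log M)^{k+1}$. The true threshold depends neither on $k$ nor on the speed.
\begin{informal}[see Theorem~\ref{thm:polylog} and Corollary~\ref{cor:iff}]
If $b_M/\log M\to\infty$, then every set has the same speed for quantized and unquantized networks. If $a>1$ ($a>1/2$ for the max-norm), the converse holds. Moreover, with $\beta\log_2M$ bits, the worst relative loss of speed is then of exact order $1/\beta$ as $\beta\to\infty$.
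\end{informal}

\paragraph{Bounded depth} Here the answer does depend on the depth and on the speed.
\begin{informal}[see Theorem~\ref{thm:fixed} and Corollary~\ref{cor:fixed}]
Let $a\ge2$, $L\ge2$ and $K\ge0$. The number of bits needed by quantized networks of depth $L+K$ to keep the speeds, up to $\gamma$, of networks of depth $L$ is, within absolute constants,
\[
\log r_M+\frac{L\log r_M+\gamma\log M}{K+1}.
\]
\end{informal}
Both results come from an \emph{additive} tradeoff between depth and precision. Adding $K$ layers at the input divides the required precision by about $K+1$ in the whole network, however deep it is. Conversely, the first layers of a quantized network are affine across a sufficiently thin strip, so they cannot create oscillations there.
\end{contrib}

\begin{contrib}[non-uniform quantization]
The threshold $\log M$ is specific to uniform grids.
\begin{informal}[see Theorem~\ref{thm:onebit}]
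At polylogarithmic depth and under the max-norm constraint, all speeds are preserved when the non-zero parameters take only two explicit values, which depend on $M$ alone. One value is not enough.
\end{informal}
\end{contrib}

\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:tradeoff} states the non-asymptotic tradeoff and its converse. Sections~\ref{sec:uniform} and~\ref{sec:nonuniform} deal with approximation speeds under uniform and non-uniform quantization. Section~\ref{sec:conc} lists the cases that remain open. The constructions are carried out in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{ReLU neural networks}
\noindent Let $\rho(x)=\max(0,x)$ act coordinatewise. A network of depth $L$ with parameters $\theta=(W_\ell,b_\ell)_{\ell\le L}$ realizes
\[
R_\theta(x)=W_L\,\rho(\cdots\rho(W_1x+b_1)\cdots)+b_L .
\]
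The input dimension $d$, the output dimension and $q\in[1,\infty]\cup\{F,\max\}$ are fixed. For a matrix $B$, we write $|B|_q$ for the $\ell^q\to\ell^q$ operator norm, the Frobenius norm ($q=F$) or the largest absolute entry ($q=\max$). Vectors are matrices with one column. We have $|B|_{\max}\le|B|_q\le\sum_{i,j}|B_{ij}|$, and the norm of a block matrix lies between the maximum and the sum of the norms of its blocks. Put
\[
\nu:=1\ \text{ if }q\ne\max,\qquad \nu:=1/2\ \text{ if }q=\max.
\]

\begin{definition}[Constrained networks]
For a \emph{codebook} $\A\subset\R$ containing $0$, let $\cR(L,M,r;\A)$ be the set of realizations of networks of depth at most $L$ such that $\theta$ has at most $M$ non-zero coordinates, all in $\A$, and $|W_\ell|_q,|b_\ell|_q\le r$ for all $\ell$. We omit $\A$ when $\A=\R$. We always assume $r\ge1$.
\end{definition}
By deleting neurons whose bias and incoming weights vanish, we may assume that hidden layers have width at most $M$. Hence $\cR(L_M,M,r_M)$ and $\cR(L_M,M,r_M;\eta_M\Z)$ are the sets of \cite[Defs.~V.2 and V.4]{GBGR}, with a free step size $\eta_M\in(0,1]$. As in \cite{GBGR}, bits are counted for the values of the coordinates and not for their positions, so $b_M=\log_2(2\lfloor r_M/\eta_M\rfloor+1)$.

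\subsection{Approximation setting}
\noindent Let $1\le p\le\infty$, and use the $\ell^\infty$-norm on outputs. Upper bounds are proved in any $L^p(\Omega,\mu)$ that contains $x\mapsto\max(1,\|x\|_\infty)$. These are the spaces of \cite[Lem.~II.1]{GBGR}. Lower bounds are proved in the following setting:
\begin{equation}\tag{C}\label{C}
\Omega=[0,1]^d\text{ with Lebesgue measure; if $d=1$, step sizes are inverses of integers.}
\end{equation}
Fixed-point formats, whose steps are powers of two, are thus covered in every dimension.

\begin{definition}[Keeping speeds]
A family $\cQ=(\cQ_M)$ \emph{keeps the speeds of $\cN$ up to $\gamma$} if $\gs(\cC|\cQ)\ge\min(\gamma,\gs(\cC|\cN))$ for every non-empty $\cC\subset L^p$.
\end{definition}
When $\cQ_M\subset\cN_M$, this is exactly the conclusion of \cite[Thm.~V.1]{GBGR}.

\section{An additive tradeoff between depth and precision}\label{sec:tradeoff}
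\noindent Rounding the parameters gives an error proportional to the step size $\eta$. With $K$ more layers the error becomes proportional to $\eta^{K+1}$. The proof is in Appendix~\ref{app:upper}.

\begin{thm}\label{thm:tradeoff}
Let $1\le L\le M$ and $K\ge0$ be integers, let $0<\eta\le1/(3M)$, and put $C_K=6d(K+1)^2$. For every $f\in\cR(L,M,r)$ there is $g\in\cR(L+K,C_KM,C_Kr;\eta\Z)$ such that, for all $x\in\R^d$,
\begin{equation}\label{eq:tradeoff}
\|f(x)-g(x)\|_\infty\le L\,\big(3(K+1)Mr\big)^{L-1}(3M\eta)^{K+1}\max(1,\|x\|_\infty).
\end{equation}
\end{thm}

For the converse we use sawtooth functions. For even $N$, let $S_N:\R\to[0,1]$ vanish outside $[0,1]$, be affine on each $[i/N,(i+1)/N]$, and satisfy $S_N(i/N)=i\bmod2$ for $0\le i\le N$. Given $A>0$ and $\delta,\xi\in(0,1]$, put
\[
f_{A,N,\delta,\xi}(x):=A\,S_N\Big(\frac{x_1-\xi x_2}{\delta}\Big).
\]
The term $\xi x_2$ is dropped if $d=1$. If there are several outputs, this is the first one and the others are zero. The next two results are proved in Appendix~\ref{app:lower}.

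\begin{lemma}\label{lem:saw}
Let $n\ge2$ be even and $h\in\N$. If $A\le\delta\big(r^2/(18n^{2\nu})\big)^h$, then $f_{A,n^h,\delta,\xi}\in\cR(2h,8nh,r)$.
\end{lemma}

\begin{thm}\label{thm:obstruction}
Assume \eqref{C}. Let $1\le t\le L$ be integers, let $0<\eta\le1$, and put
\[
\delta=(8M^2r/\eta)^{-t},\qquad \xi=\tfrac12(Mr/\eta)^{-t}.
\]
If $N$ is even and $N\ge8(8M)^{\lfloor(L-t)/2\rfloor}$, then
\[
\dist\big(f_{A,N,\delta,\xi},\,\cR(L,M,r;\eta\Z)\big)\ge A\delta^{1/p}/16 .
\]
\end{thm}

\begin{remark}[Related works]
The constructions of \cite{Ding,OSB} spend several layers for each original layer. Burkholz \cite{Burkholz} avoided such a factor in the lottery ticket problem by keeping several copies of each neuron, which are combined through subset sums of random weights. Theorem~\ref{thm:tradeoff} also keeps copies, but at geometrically spaced scales, so that each digit of a weight finds its operand already shifted.

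Comparing sawtooth functions with a count of affine pieces is Telgarsky's method \cite{Telgarsky}, and the exponent $\lfloor L/2\rfloor$ for sparse networks is from \cite{GKNV}. The arithmetic constraint on the outputs of a quantized network is used for a lower bound in \cite{OSB}. Theorem~\ref{thm:obstruction} applies such a constraint to the hidden neurons, which removes $t$ layers from the count.

Low-precision networks are also known to approximate particular smoothness classes well \cite{Ding,GL,OSB}, and covering numbers of quantized networks are determined in \cite{OB}. Our results concern all sets $\cC$ simultaneously.
\end{remark}

\section{Approximation speeds of uniformly quantized ReLU neural networks}\label{sec:uniform}
\noindent From now on $\cN_M=\cR(L_M,M,r_M)$, where $(L_M)$ and $(r_M)$ are non-decreasing for large $M$, and $r_M=M^{a+o(1)}$ with $a>0$. The depth is either a constant $L\ge2$ or satisfies
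\begin{equation}\tag{P}\label{P}
L_M\sim c(\log M)^k\quad\text{for some real }c,k>0.
\end{equation}
To a sequence of step sizes we associate
\[
\alpha:=\liminf_{M\to\infty}\frac{\log(1/\eta_M)}{\log M}\in[0,\infty],\qquad\text{so that}\qquad\liminf_{M\to\infty}\frac{b_M}{\log_2M}=a+\alpha .
\]

\subsection{From error bounds to speeds}
\noindent We compare a quantized family at index $M$ with $\cN$ at the smaller index $m:=\lfloor M^\sigma\rfloor$, where $\sigma\in(0,1)$ is fixed.

\begin{lemma}\label{lem:transfer}
If $\sup_{f\in\cN_m}\dist(f,\cQ_M)=O(M^{-\gamma})$, then $\gs(\cC|\cQ)\ge\min(\gamma,\sigma\gs(\cC|\cN))$ for every $\cC$.
\end{lemma}
\begin{proof}
For $\gamma'<\gs(\cC|\cN)$, the triangle inequality gives $\sup_{f\in\cC}\dist(f,\cQ_M)=O(M^{-\sigma\gamma'}+M^{-\gamma})$.
\end{proof}

\begin{lemma}\label{lem:hard}
Assume \eqref{C}. Let $\gamma>0$ and $\cQ_M=\cR(L'_M,M,r_M;\eta_M\Z)$. Put $h=\lfloor L_m/2\rfloor$ and let $n=M^{\sigma+o(1)}$ be the largest even integer not exceeding $m/(8h)$. Suppose that for infinitely many $M$ there is an integer $1\le t\le L'_M$ with
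\begin{equation}\label{eq:two}
n^h\ge8(8M)^{\lfloor(L'_M-t)/2\rfloor}\qquad\text{and}\qquad
\Big(\frac{8M^2r_M}{\eta_M}\Big)^{(1+1/p)t}\le m^\gamma\Big(\frac{r_m^2}{18n^{2\nu}}\Big)^h .
\end{equation}
Then some set $\cC$ satisfies $\gs(\cC|\cN)\ge\gamma$ and $\gs(\cC|\cQ)\le\sigma\gamma$.
\end{lemma}
\begin{proof}
For each sufficiently large such $M$, take $\delta,\xi$ from Theorem~\ref{thm:obstruction} with $r=r_M$ and $\eta=\eta_M$. Put $A=m^{-\gamma}\delta^{-1/p}$ and $f_M=f_{A,n^h,\delta,\xi}$. Let $\cC$ be the set of these functions.

By the second inequality in \eqref{eq:two} and Lemma~\ref{lem:saw}, $f_M\in\cN_m$. Hence $f_M\in\cN_j$ for $j\ge m$. For $j<m$ we have $\dist(f_M,\cN_j)\le\|f_M\|_p\le A\delta^{1/p}\le j^{-\gamma}$. Thus $\gs(\cC|\cN)\ge\gamma$. By the first inequality and Theorem~\ref{thm:obstruction}, $\dist(f_M,\cQ_M)\ge m^{-\gamma}/16\ge M^{-\sigma\gamma}/16$ for infinitely many $M$.
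\end{proof}

\subsection{The case of polylogarithmic depth}
\begin{thm}\label{thm:polylog}
Assume \eqref{P} and let $\cQ_M=\cR(L_M,M,r_M;\eta_M\Z)$.
\begin{enumerate}
\item[(a)] If $1<\alpha\le\infty$, then every non-empty $\cC\subset L^p$ satisfies
\[
\gs(\cC|\cQ)\ge\Big(1-\frac{a+1}{\alpha+a}\Big)^{1/k}\gs(\cC|\cN).
\]
In particular $\gs(\cC|\cQ)=\gs(\cC|\cN)$ if $\alpha=\infty$.
\item[(b)] Assume \eqref{C}, $a>\nu$ and $\alpha<\infty$, and put $\omega=\frac{a-\nu}{2(\alpha+a+2)}$. For every $\gamma>0$ and every $\sigma$ with $(1+\omega)^{-1/(k+1)}<\sigma<1$, some set $\cC$ satisfies $\gs(\cC|\cN)\ge\gamma$ and $\gs(\cC|\cQ)\le\sigma\gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Fix $1<\alpha'<\alpha$ and $\sigma>0$ with $\sigma^k<(\alpha'-1)/(\alpha'+a)$. We have $L_m\sim\sigma^kL_M$. Put $K=L_M-L_m$, so that $C_K=M^{o(1)}$. For large $M$,
\[
L_m\le m,\quad C_Km\le M,\quad C_Kr_m\le r_M,\quad 3(K+1)mr_m\le M^{a+1},\quad 3m\eta_M\le M^{1-\alpha'}\le1 .
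\]
Theorem~\ref{thm:tradeoff} therefore approximates every element of $\cN_m$ by an element of $\cQ_M$, with $L^p$ error $O\big(M^{(a+1)L_m-(\alpha'-1)K}\big)$. The exponent is equivalent to
\[
\big((\alpha'+a)\sigma^k-(\alpha'-1)\big)L_M,
\]
which tends to $-\infty$. Lemma~\ref{lem:transfer} applies with every $\gamma$ and gives $\gs(\cC|\cQ)\ge\sigma\gs(\cC|\cN)$. Let $\sigma$, and then $\alpha'$, tend to their upper limits. The last assertion follows because $\cQ_M\subset\cN_M$.

(b) The condition on $\sigma$ lets us choose $\tau$ with $1-\sigma^{k+1}<\tau<\omega\sigma^{k+1}$. Then $0<\tau<1/2$. Put $L'_M=L_M$ and $t=\lceil\tau L_M\rceil$, and let $M$ run through a subsequence on which $1/\eta_M=M^{\alpha+o(1)}$. Take logarithms in \eqref{eq:two} and divide by $L_M\log M$. Passing to the limit shows that \eqref{eq:two} holds eventually, provided that
\[
\sigma^{k+1}>1-\tau\qquad\text{and}\qquad(1+1/p)\,\tau\,(\alpha+a+2)<(a-\nu)\sigma^{k+1}.
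\]
Both hold by the choice of $\tau$, so Lemma~\ref{lem:hard} applies.
\end{proof}

As $\alpha\to\infty$, the factor in (a) and the lower limit for $\sigma$ in (b) are both $1-\Theta(1/\alpha)$. Together, the two parts give the following characterization.

\begin{cor}\label{cor:iff}
Assume \eqref{P}, \eqref{C} and $a>\nu$. For the family $\cQ$ of Theorem~\ref{thm:polylog}, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cQ$ keeps the speeds of $\cN$ up to $\gamma$ for some $\gamma>0$;
\item[(ii)] $\gs(\cC|\cQ)=\gs(\cC|\cN)$ for every non-empty $\cC\subset L^p$;
\item[(iii)] $b_M/\log M\to\infty$.
\end{enumerate}
\end{cor}

\begin{example}
In \cite[Ex.~V.1]{GBGR}, the depth is bounded by $\pi(\log M)$ and the norms by $\pi(M)$, for a positive polynomial $\pi$. If $\pi$ is not constant, then $a=k=\deg\pi$, and $\log M\cdot\log\log M$ bits, for instance, preserve all speeds. Corollary~\ref{cor:iff} applies for every $q$ if $\deg\pi\ge2$, and for $q=\max$ if $\deg\pi=1$.
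\end{example}

\subsection{The case of bounded depth}
\begin{thm}\label{thm:fixed}
Fix $L\ge2$, $K\ge0$ and $\gamma>0$, and put $\iota=L\bmod2$. Let $\cN_M=\cR(L,M,r_M)$ and $\cQ_M=\cR(L+K,M,r_M;\eta_M\Z)$.
\begin{enumerate}
\item[(a)] $\cQ$ keeps the speeds of $\cN$ up to $\gamma$ if
\[
\alpha\ge\alpha_+:=1+\frac{\gamma+(a+1)(L-1)}{K+1}.
\]
\item[(b)] Under \eqref{C}, it does not if
\[
\alpha+a+2<\frac{\gamma+(a-\nu)(L-\iota)}{(1+1/p)(K+1+\iota)}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(a) Fix $\sigma\in(0,1)$. For large $M$ we have $C_Km\le M$, $C_Kr_m\le r_M$, $3(K+1)mr_m\le M^{a+1}$ and $3m\eta_M\le M^{1-\alpha_+}$. By Theorem~\ref{thm:tradeoff}, $\cN_m$ lies within $O(M^{-\gamma})$ of $\cQ_M$. Apply Lemma~\ref{lem:transfer} and let $\sigma\to1$.

(b) In Lemma~\ref{lem:hard} we have $2h=L-\iota$. Take $t=K+1+\iota$, so that $\lfloor(L+K-t)/2\rfloor=h-1$. Along a subsequence on which $1/\eta_M=M^{\alpha+o(1)}$, the inequalities \eqref{eq:two} hold eventually if
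\[
\sigma h>h-1\qquad\text{and}\qquad(1+1/p)\,t\,(\alpha+a+2)<\sigma\big(\gamma+2h(a-\nu)\big).
\]
Both are true for $\sigma<1$ close enough to $1$.
\end{proof}

\begin{cor}\label{cor:fixed}
In $L^p([0,1]^d)$, let $\beta^*$ be the infimum of $\liminf b_M/\log_2M$ over the sequences of fixed-point formats for which the family $\cQ$ of Theorem~\ref{thm:fixed} keeps the speeds of $\cN$ up to $\gamma$. If $a\ge2$, then
\[
\frac1{25}\Big(a+\frac{\gamma+aL}{K+1}\Big)\le\beta^*\le\frac32\Big(a+\frac{\gamma+aL}{K+1}\Big).
\]
If $K=0$, $p=\infty$ and $L$ is even, then $|\beta^*-(\gamma+aL)|\le L+2$ for every $a>0$.
\end{cor}
\begin{proof}
Let $a\ge2$ and $X=(\gamma+aL)/(K+1)$. The upper bound follows from (a) and $a+1\le3a/2$. We have $\beta^*\ge a\ge2$, $a-\nu\ge a/2$ and $L-\iota\ge2L/3$. Hence (b) gives $2\beta^*\ge\beta^*+2\ge X/12$, and so $25\beta^*\ge a+X$. In the last case, Theorem~\ref{thm:fixed} reads $\gamma+(a-\nu)L-2\le\beta^*\le\gamma+(a+1)L$.
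\end{proof}
For $K=0$ and $a\ge2$, the number of bits in \cite[Thm.~V.1]{GBGR} is therefore optimal up to an absolute constant at bounded depth, however the quantized parameters are selected.

\section{Approximation speeds with one bit per non-zero weight}\label{sec:nonuniform}
\noindent Theorem~\ref{thm:obstruction} rests on the fact that a non-zero sum of grid points cannot be very small. Two nearly opposite values escape this obstacle. The following is proved in Appendix~\ref{app:onebit}.

\begin{thm}\label{thm:onebit}
Assume \eqref{P} and $q=\max$. Let $D_M$ be the largest power of two not exceeding $\sqrt M$, and put
\[
\zeta_M=D_M^{-\lceil L_M^{2/3}\rceil},\qquad \A_M=\{0,\ r_M,\ -(1-\zeta_M)r_M\},\qquad \cQ_M=\cR(L_M,M,r_M;\A_M).
\]
Then $\gs(\cC|\cQ)=\gs(\cC|\cN)$ for every non-empty $\cC\subset L^p$. In $L^p([0,1]^d)$, this fails for every sequence of codebooks of which infinitely many have only one non-zero element.
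\end{thm}

\section{Conclusion}\label{sec:conc}
\noindent\textbf{Minimal number of bits.} At polylogarithmic depth, uniform quantization preserves all speeds if $b_M/\log M\to\infty$, and on the cube with $a>\nu$ only then. At bounded depth and for $a\ge2$, the linear dependence on the depth in \cite{GBGR} is unavoidable, but $K$ additional layers divide it by $K+1$. With a free codebook, the max-norm and polylogarithmic depth, the minimum is one bit.

\textbf{Perspectives.} We have not proved the necessity in Corollary~\ref{cor:iff} when $a\le\nu$. In that range, the trivial bound $b_M\ge\log_2r_M$ leaves a gap of an arbitrarily slowly growing factor. Our lower bounds also leave out the step sizes with $1/\eta\notin\N$ in dimension one. The exact value of $\beta^*$, and the minimal size of a codebook when $q\ne\max$, remain to be found.

\appendices
\section{Scaled copies of a network (Proof of Theorem~\ref{thm:tradeoff})}\label{app:upper}
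\noindent For matrices $V=(V_1,\dots,V_L)$ of compatible sizes, write $\Phi_V(y)=V_L\rho(\cdots\rho(V_1y)\cdots)$.

We first remove the biases. Consider a network of depth $L\le M$ with at most $M$ non-zero parameters and norms at most $r$. Put
\begin{equation}\label{eq:hom}
\hat x=(\rho(x),\rho(-x),1),\qquad U_\ell=\begin{pmatrix}W_\ell&b_\ell\\0&1\end{pmatrix},
\end{equation}
where $W_1$ is replaced by $(W_1,-W_1)$ in $U_1$ and the last row is deleted in $U_L$. Then $R_\theta(x)=\Phi_U(\hat x)$ and $\|\hat x\|_\infty=\max(1,\|x\|_\infty)$. The matrices $U_\ell$ have at most $3M$ non-zero entries in total, all bounded by $r$, and $|U_\ell|_q\le4r$.

\begin{lemma}\label{lem:copies}
Let $\lambda,\kappa>0$, let $J\ge0$ be an integer, and put $E(y)=(\lambda^jy)_{0\le j\le J}$. Suppose that each $V_\ell$ has at most $n$ non-zero entries. Let $V_\ell^{(0)},\dots,V_\ell^{(J)}$ vanish wherever $V_\ell$ does, let the entries of all these matrices and of $V_\ell$ be bounded by $s$, and assume that
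\begin{equation}\label{eq:digits}
\Big|V_\ell-\sum_{i=0}^{j}\lambda^iV_\ell^{(i)}\Big|_{\max}\le\kappa\lambda^{j}\qquad(0\le j\le J).
\end{equation}
Let $T_\ell$ be the block matrix whose block $(j,j+i)$ is $V_\ell^{(i)}$ for $0\le j\le j+i\le J$, the other blocks being zero. In $T_L$ keep only the block row $j=0$. Then, for every $y$,
\[
\|\Phi_T(E(y))-\Phi_V(y)\|_\infty\le Ln\kappa\lambda^J\big((J+1)ns\big)^{L-1}\|y\|_\infty .
\]
\end{lemma}
\begin{proof}
The number $\Lambda=(J+1)ns$ bounds $|T_\ell|_\infty$ and $|V_\ell|_\infty$. For any vector $v$, block $j$ of $T_\ell E(v)$ differs from $\lambda^jV_\ell v$ by
\[
\lambda^j\Big(\sum_{i=0}^{J-j}\lambda^iV_\ell^{(i)}-V_\ell\Big)v .
\]
By \eqref{eq:digits}, this has norm at most $n\kappa\lambda^J\|v\|_\infty$, whatever $j$ is.

Let $y_\ell$ and $z_\ell$ be the outputs of layer $\ell$ of $\Phi_V$ at $y$ and of $\Phi_T$ at $E(y)$. Put $e_\ell=\|z_\ell-E(y_\ell)\|_\infty$ for $\ell<L$ and $e_L=\|z_L-y_L\|_\infty$. The map $\rho$ is $1$-Lipschitz, and it commutes with $E$ by positive homogeneity. Since $\|y_{\ell-1}\|_\infty\le\Lambda^{\ell-1}\|y\|_\infty$, we get
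\[
e_\ell\le\Lambda e_{\ell-1}+n\kappa\lambda^J\Lambda^{\ell-1}\|y\|_\infty .
\]
As $e_0=0$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The bound \eqref{eq:tradeoff} increases with $L$, so we may assume that the network realizing $f$ has depth exactly $L$. Put $n=3M$, choose $u\in\eta\Z\cap[1,2)$, and let $\lambda=n\eta/u$. With $U$ as in \eqref{eq:hom}, put $V_1=u^{-K}U_1$, $V_\ell=U_\ell$ for $\ell\ge2$, and $y=u^K\hat x$. Then $f(x)=\Phi_V(y)$.

\emph{Digits.} Let $Q$ denote rounding towards zero onto $\eta\Z$. For an entry $v$ of $V_\ell$, set $\varepsilon_{-1}=\lambda v$ and
\[
v^{(i)}=Q(\varepsilon_{i-1}/\lambda),\qquad\varepsilon_i=\varepsilon_{i-1}/\lambda-v^{(i)}\qquad(i\ge0).
\]
By induction, $v-\sum_{i\le j}\lambda^iv^{(i)}=\lambda^j\varepsilon_j$, and $|\varepsilon_j|\le\eta$ for $j\ge0$. All digits vanish if $v=0$. Moreover $|v^{(0)}|\le r$, and $|v^{(i)}|\le\eta/\lambda\le2/n$ for $i\ge1$. Lemma~\ref{lem:copies} applies with $J=K$, $\kappa=\eta$ and $s=r$. Since $(\lambda u)^K=(n\eta)^K$, the function $g(x)=\Phi_T(E(y))$ satisfies \eqref{eq:tradeoff}.

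\emph{Input layers.} Suppose $K\ge1$. Block $j$ of $E(y)$ is $u^{K-j}(n\eta)^j\hat x$. Each of its coordinates is computed by a chain of $K$ neurons, of which $K-j$ multiply by $u$ and $j$ multiply by $n\eta$. The first neuron of a chain reads $x_i$ or $-x_i$, or uses its bias. Each of these $K$ layers has $(2d+1)(K+1)$ non-zero parameters, all in $\eta\Z\cap[-2,2]$.

If $K=0$, no such layer is needed. Indeed $Q$ is odd, so $T_1$ has the form $(B,-B,b)$ and $T_1\hat x=Bx+b$.

\emph{Constraints.} The network has depth $L+K$, parameters in $\eta\Z$, and at most
\[
3M(K+1)^2+(2d+1)K(K+1)\le C_KM
\]
non-zero parameters. The input layers have norm at most $2(2d+1)(K+1)\le C_K$. Also $|V_\ell^{(0)}|_q\le4r+n\eta\le5r$, and $|V_\ell^{(i)}|_q\le2$ for $i\ge1$. Hence $|T_\ell|_q\le5(K+1)^2r\le C_Kr$.
\end{proof}

\section{Sawtooth functions on thin strips (Proofs of Lemma~\ref{lem:saw} and Theorem~\ref{thm:obstruction})}\label{app:lower}
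\begin{proof}[Proof of Lemma~\ref{lem:saw}]
We have $S_n\circ S_N=S_{nN}$ for even $N$, and $S_n(y)=n\sum_{i=0}^nc_i\rho(y-i/n)$ with $c_0=c_n=1$ and $c_i=2(-1)^i$ otherwise. For $R_1,R_2>0$, consider the block of two layers, with $n+2\le2n$ middle neurons, that maps $(y,w)$ with $w>0$ to
\[
y'=R_2\sum_{i=0}^nc_i\,\rho\big(R_1(y-iw/n)\big),\qquad w'=\frac{R_2}{n}\rho(R_1w).
\]
Then $w'=Gw$ with $G=R_1R_2/n$, and $y'/w'=S_n(y/w)$. Both outputs are non-negative, so a further ReLU leaves them unchanged. Compose $h$ blocks, starting from $(y,w)=(x_1-\xi x_2,\delta)$, where the constant $\delta$ enters through the first bias. The first output is $\delta G^hS_{n^h}((x_1-\xi x_2)/\delta)$. Each block has at most $4n+6\le8n$ non-zero parameters.

Let $q\in[1,\infty]$, and take $R_1=\frac r3(2n)^{-1/q}$ and $R_2=\frac r3(2n)^{1/q-1}$. The first matrix of a block has at most two non-zero columns. These columns and the bias each have norm at most $r/3$. The two rows of the second matrix have norms at most $2r/3$ and $r/3$. So all norms are at most $r$. For $q=F$ use the values for $q=2$, and for $q=\max$ take $R_1=r/3$ and $R_2=r/6$.

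In all cases $G=r^2/(18n^{2\nu})$. Finally, discard the last output $w'$ and multiply the last layer by $A/(\delta G^h)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Write $f=f_{A,N,\delta,\xi}$. Let $g$ be the first output of a network as in the definition of $\cR(L,M,r;\eta\Z)$, with hidden widths at most $M$. Put $H=(Mr/\eta)^t$, so that $\xi=1/(2H)$ and $H\delta=(8M)^{-t}$.

The strip $\{x\in\Omega:0\le x_1-\xi x_2\le\delta\}$ has measure $\delta$, because $\xi+\delta\le1$. It is the union of the \emph{segments} of length $\delta$ obtained by fixing $x_2,\dots,x_d$. If $d=1$, there is a single segment $[0,\delta]$.

\emph{Step 1: the first $t$ layers are affine on at least half of the segments.} Call a layer \emph{frozen} on a set if each of its pre-activations is non-negative throughout the set or non-positive throughout it. Suppose that $j\le t$ and that layers $1,\dots,j-1$ are frozen on a set. On that set, each pre-activation of layer $j$ is affine, with linear part a row of $W_jD_{j-1}\cdots D_1W_1$ for some diagonal $0/1$ matrices $D_i$. The entries of this row lie in $\eta^j\Z$ and are bounded by $M^{j-1}r^j$. So the row equals $\eta^jv$ with $v\in\Z^d$ and $\|v\|_\infty\le H$.

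Let $d=1$. Since $1/\eta\in\N$, the constant term of this pre-activation also lies in $\eta^j\Z$. It thus equals $\eta^j(vx+v_0)$ with $v_0\in\Z$. On $[0,\delta]$ we have $|vx|<1$, so its sign does not change, whether or not $v_0=0$. By induction, all layers $j\le t$ are frozen on $[0,\delta]$.

Let $d\ge2$. Fix $x_3,\dots,x_d$, and write $x_1=s+\xi z$ and $x_2=z$, with $(s,z)\in[0,\delta]\times[0,1]$. We construct, for each $j\le t$, at most $(M+1)^j$ disjoint intervals $I$ such that layers $1,\dots,j$ are frozen on each rectangle $[0,\delta]\times I$. For $j=0$ take $I=[0,1]$. On a rectangle of stage $j-1$, a pre-activation of layer $j$ has the form
\[
\eta^j\big(v_1s+(v_1\xi+v_2)z\big)+\text{constant}.
\]
If $v_1=v_2=0$, it is constant. Otherwise
\[
v_1\xi+v_2\ne0\qquad\text{and}\qquad|v_1|\le2H|v_1\xi+v_2|.
\]
This is clear if $v_2=0$, and if $v_2\ne0$ it follows from $|v_1\xi+v_2|\ge1/2$. The zeros of the pre-activation in the rectangle therefore have their $z$-coordinates in an interval of length at most $2H\delta$. Remove this interval from $I$, for each of the at most $M$ neurons of the layer. At most $M+1$ intervals remain, and layer $j$ is frozen on the corresponding rectangles. The total length removed over all stages is at most
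\[
2H\delta\sum_{j=0}^{t-1}M(M+1)^j\le2H\delta(2M)^t=2\cdot4^{-t}\le\tfrac12 .
\]

\emph{Step 2: counting pieces.} Fix a segment on which the first $t$ layers are frozen. If the network has depth at most $t$, then $g$ is affine on it. Otherwise, let $P_\ell$ be the largest number of affine pieces, on the segment, of the output of a neuron of layer $\ell$. Then $P_t=1$ and $P_{t+1}\le2$.

A constant plus a linear combination of functions with $p_1,p_2,\dots$ pieces has at most $\max(1,\sum_ip_i)$ pieces, and $\rho$ at most doubles this number. Layer $\ell+1$ has at most $M$ non-zero weights and, if hidden, at most $M$ neurons. Its neurons then have at most $2(M+MP_\ell)\le4MP_\ell$ pieces in total. Hence $P_{\ell+2}\le8MP_\ell$. In all cases, $g$ has at most $2(8M)^{\lfloor(L-t)/2\rfloor}\le N/4$ pieces on the segment.

\emph{Step 3: the error.} On such a segment, $f$ consists of $N/2$ tents of height $A$ and base length $2\delta/N$. By Step~2, $g$ is affine on at least $N/4$ of the bases. On such a base, let $\psi$ equal $1$ on the middle half and $-1$ on the two outer quarters. It is orthogonal to affine functions, so
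\[
\int|f-g|\ge\int f\psi=\frac{A\delta}{2N}.
\]
The integral of $|f-g|$ over the segment is thus at least $A\delta/8$. By Step~1, its integral over the strip is at least $A\delta/16$. H\"older's inequality on the strip gives $\|f-g\|_p\ge A\delta^{1/p}/16$.
\end{proof}

\section{Codebooks with two non-zero values (Proof of Theorem~\ref{thm:onebit})}\label{app:onebit}
\begin{proof}
Fix $\sigma\in(0,1)$, let $M$ be large and put $m=\lfloor M^\sigma\rfloor$. Write $u=r_M$, $D=D_M$, $w=\lceil L_M^{2/3}\rceil$, $\zeta=D^{-w}\le1/2$ and $J=w^2\log_2D$. Let $f\in\cN_m$, and write $f(x)=\Phi_U(\hat x)$ as in \eqref{eq:hom}.

\emph{Input layers.} One layer with parameters in $\A_M$ computes $u\Delta\hat x$, where $\Delta=\operatorname{diag}(I_d,(1-\zeta)I_d,1)$. Two layers with at most $2D$ non-zero weights can multiply a non-negative number by either of the following factors:
\begin{itemize}
\item $u^2i$, for an integer $1\le i\le D$: make $i$ copies and add them, with all weights equal to $u$;
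\item $u^2\zeta$: make two copies with weight $u$, and combine them with the weights $u$ and $-(1-\zeta)u$.
\end{itemize}
For $0\le j\le J$, dividing $j$ by $w\log_2D$ gives $2^{-j}D^w=\zeta^i2^l$, with integers $i,l$ such that $0\le i\le w$ and $1\le2^l\le D^w$. This number is a product of $2w$ factors from $\{\zeta,1,2,\dots,D\}$. Hence $4w+1$ layers compute $(2^{-j}y)_{0\le j\le J}$, where
\[
y=\Gamma\Delta\hat x,\qquad\Gamma=u^{4w+1}D^w\ge2 .
\]
They use at most $(2d+1)(1+4wD(J+1))=M^{1/2+o(1)}$ non-zero parameters.

\emph{Digits.} Put $V_1=U_1\Delta^{-1}/\Gamma$ and $V_\ell=U_\ell$ for $\ell\ge2$. Then $f(x)=\Phi_V(y)$, and all entries of $V$ are bounded by $r_m\le u$. For a non-zero entry $v$, let $\bar v$ be the element of $\A_M$ with the same sign. Then $v/\bar v\in(0,2]$, so $v/\bar v=\sum_{i\ge0}\epsilon_i2^{-i}$ with $\epsilon_i\in\{0,1\}$. The digits $v^{(i)}=\epsilon_i\bar v$ lie in $\A_M$ and satisfy \eqref{eq:digits} with $\lambda=1/2$ and $\kappa=u$.

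Apply Lemma~\ref{lem:copies} with $n=3m$ and $s=u$. We obtain a network with parameters in $\A_M$, depth at most $L_m+4w+1\le L_M$, and at most $3m(J+1)^2+M^{1/2+o(1)}\le M$ non-zero parameters. Its realization lies in $\cQ_M$. Its distance to $f$ is at most a constant times
\[
3L_mmu\,2^{-J}\big(3(J+1)mu\big)^{L_m-1}\Gamma=D^{-w^2}M^{O(L_M)} .
\]
Since $D\ge\sqrt M/2$ and $w^2\ge L_M^{4/3}$, this decays faster than every power of $M$. By Lemma~\ref{lem:transfer}, $\gs(\cC|\cQ)\ge\sigma\gs(\cC|\cN)$. Letting $\sigma\to1$ and using $\cQ_M\subset\cN_M$ gives equality.

\emph{One value is not enough.} If all non-zero weights have the same sign, then every layer preserves or reverses the coordinatewise order. Each output is then monotone in $x_1$. The function $f(x)=|x_1-1/2|$ is at a positive distance from all such functions in $L^p([0,1]^d)$, and it belongs to $\cN_M$ for large $M$. The speed of $\{f\}$ therefore drops from $\infty$ to $0$.
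\end{proof}
\end{document}
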